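\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Self-Maximizing Shares Beyond Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shares for dividing $m$ indivisible goods among $n$ agents of equal entitlement. Babaioff and Feige [2022] asked what fraction of the maximin share (MMS) can be promised by a share that is feasible, self maximizing and computable in polynomial time. They obtained a constant fraction for additive valuations, and left richer classes open.

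We determine the answer up to constant factors for coverage, submodular, XOS and subadditive valuations, when $m\ge n^2\log^2 m$. With value queries and the original definition of a share, the answer is $\Theta(1/m)$ for all four classes. The picture changes if the share may depend on public random coins. We introduce the \emph{interval share}, which is defined from random orders of the items. For every outcome of the coins it is feasible, self maximizing and polynomial-time computable, for all monotone valuations. For a submodular valuation it is, with overwhelming probability, at least $\frac18$ of the MMS, and at least $1-\frac1e-\epsilon$ of the MMS if all items are small. For subadditive valuations it is always at least $\frac{1}{2n-1}$ of the MMS. We show that this order is optimal already for XOS valuations, even if both coins and demand queries are allowed. All lower bounds are unconditional.
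\end{abstract}

\section{Introduction}

A share tells an agent what value she is owed, based only on her own valuation and on the number of agents. The most studied one is the maximin share (MMS) \cite{Budish}. It cannot always be given to all agents, even when valuations are additive \cite{KPW}, and so a long line of work asks what fraction of it can. Constant fractions are by now known for submodular, XOS and subadditive valuations.

Babaioff and Feige \cite{BF} pointed out that a fraction of the MMS is a problematic promise, because an agent can improve on it by misreporting her valuation. They proposed to look for shares that do not have this defect, and that can be both honored and computed. For additive valuations they found such a share whose value is at least $\frac23$ of the MMS. Their paper ends by asking for the best fraction, for additive valuations and for larger classes. We address the larger classes.

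\subsection{Contracts for Non-Additive Agents}

Following \cite{BF}, think of a share $s$ as a contract. The agent reports a valuation $v$, and the allocator undertakes to give her some \emph{acceptable} bundle, that is, a bundle $S$ with $v(S)\ge s(v)$. Three properties are asked of the contract.

\begin{itemize}
\item \emph{Feasibility.} Whatever the agents report, all contracts can be honored at once.
\item \emph{Legibility.} The share can be computed in polynomial time, given query access to $v$.
\item \emph{Self maximization.} No false report raises the true value of the worst acceptable bundle.
\end{itemize}

In addition, a share in the sense of \cite{BF} is \emph{name independent}: renaming the items does not change it. A share is \emph{$\rho$-dominating} if it is always at least a $\rho$ fraction of the MMS.

The simplest example in \cite{BF} is $s_n$, the value of the $n$-th best single item. It has all the above properties for all monotone valuations. For subadditive valuations it is $\frac{1}{m-n+1}$-dominating, because some bundle of an MMS partition avoids the $n-1$ best items. One would hope to do much better.

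\begin{question}[\cite{BF}]\label{q:one}
For classes beyond additive valuations, what is the largest $\rho$ for which some feasible, self-maximizing and polynomial-time computable share is $\rho$-dominating?
\end{question}

Name independence expresses that no item is singled out in advance. There is another way to treat the items symmetrically. The allocator may publicly shuffle them, and then offer a contract that refers to the outcome of the shuffle. We call this a \emph{randomized share}. We require the three properties to hold for \emph{every} outcome, even though the agents see it before they report. Chance may affect only the size of the share.

\begin{question}\label{q:two}
What is the answer to Question~\ref{q:one} for randomized shares?
\end{question}

\subsection{Our Results}

Our first result is that $s_n$ essentially cannot be improved. We prove our lower bounds for a \emph{test}, an algorithm that only has to decide whether one given bundle is acceptable. Computing the share gives a test with one more query.

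\begin{restatable}{theorem}{thmNames}\label{thm:names}
Let $n\ge2$, let $r=m-n+1$, and let $1\le k\le r/2$ be an integer. Let $s$ be a name-independent, feasible and self-maximizing share for a class that contains the coverage valuations. If $s$ is $\frac{2k+3}{r+1}$-dominating, then every test for $s$ makes at least $\frac12\big(\sqrt{\binom rk}-1\big)$ value queries in the worst case.
\end{restatable}

Thus a number of queries polynomial in $r$ allows only $\rho=O(1/r)$, and a constant $\rho$ requires $2^{\Omega(r)}$ queries. This holds already for two agents. Without self maximization, two subadditive agents can be promised $\frac13$ of the MMS by a name-independent share that is easy to compute (Corollary~\ref{cor:transform}).

Our main positive result is that a public shuffle removes this obstacle for submodular valuations. In Section~\ref{sec:interval} we associate a share $s_\Sigma$, the \emph{interval share}, with every list $\Sigma$ of $K$ orders of the items.

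\begin{restatable}{theorem}{thmInterval}\label{thm:interval}
The interval share has the following properties.
\begin{enumerate}
\item For every $\Sigma$, it is feasible and self maximizing for all monotone valuations. Its value and an acceptable allocation can be computed with value queries in time polynomial in $m$ and $K$.
\item For every $\Sigma$, it is $\frac1{2n-1}$-dominating for subadditive valuations.
\item Let $v$ be submodular, and let the orders be independent and uniformly random. With probability at least $1-e^{-K/(60n)}$ we have $s_\Sigma(v)\ge\frac18\MMS(v)$.
\item For every $\epsilon>0$ there is $\delta>0$ such that, if no item is worth more than $\delta\cdot\MMS(v)$, then $\frac18$ in part 3 can be replaced by $1-\frac1e-\epsilon$.
\end{enumerate}
\end{restatable}

For $K=60nm$ the failure probability in part 3 is at most $e^{-m}$. For valuations with short descriptions, one fixed list of orders works for all of them (Corollary~\ref{cor:fixed}). To our knowledge, this is the first polynomial-time self-maximizing share that is a constant fraction of the MMS for submodular valuations.

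Our last result shows that a constant fraction is out of reach for the next class in the hierarchy.

\begin{restatable}{theorem}{thmXOS}\label{thm:xos}
Let $n\ge2$ divide $m$. Let $s$ be a randomized share for a class that contains the XOS valuations. Suppose that for every outcome of the coins, $s$ is feasible, self maximizing, and has a test that makes at most $q\ge1$ value and demand queries. Then some XOS valuation $v$ with $\MMS(v)>0$ satisfies
$$\E[s(v)]\le\Big(\frac{22}{n}+\frac{n\log_2(8qm)}{m}\Big)\MMS(v).$$
\end{restatable}

For polynomial $q$ and $m\ge n^2\log^2m$ this is $O(1/n)$, which matches part 2 of Theorem~\ref{thm:interval}. In this range the answers to the two questions are as follows.

\begin{center}
\begin{tabular}{l|c|c}
 & name independent & randomized\\
 & (value queries) & (value and demand queries)\\ \hline
coverage, submodular & $\Theta(1/m)$ & $\Theta(1)$\\
XOS, subadditive & $\Theta(1/m)$ & $\Theta(1/n)$
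\end{tabular}
\end{center}

\subsection{Related Work}

If incentives are ignored, every agent can get $\frac{10}{27}$ of her MMS when valuations are submodular \cite{BUF}, and $\frac5{16}$ when they are XOS \cite{LS}. Constant fractions for subadditive valuations were obtained very recently \cite{SubA,SubB}. For XOS valuations, allocations that give a constant fraction can be found in polynomial time with demand and XOS oracles \cite{GHSSY}. By \cite[Theorem 2]{BF}, each of these fractions is also attained by some feasible self-maximizing share. Hence our lower bounds come from asking for incentives and efficiency together.

Several self-maximizing shares have been proposed for general valuations. Picking-order shares \cite{BF} do not give a constant fraction of the MMS even for additive valuations. The residual maximin share \cite{RMMS} is feasible and is $\frac1n$-dominating for subadditive valuations, but is NP-hard to compute. Quantile shares \cite{BFHN} and their thinned version \cite{JMR} are defined through a random bundle. They are closest in spirit to our use of randomness, and can be estimated by sampling. In the interval share the sample is itself the contract, which lets the incentive and feasibility properties hold exactly. Truthful-in-expectation mechanisms \cite{BFM,MTW} address a different incentive requirement, for additive valuations.

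Our proofs borrow several ideas. Maximizing the worst value over a fixed collection of families is the route to self maximization in \cite{BF,RMMS}, and is the analogue of maximal-in-range mechanisms \cite{NR}. The moving knife \cite{DS} is known to give every agent her maximin share over intervals of a path \cite{BCEIP}. Handing out large items first, and evaluating random bundles of the rest, are standard for submodular agents \cite{BK,GHSSY}. Using an incentive constraint to force an algorithm to notice a hidden change in a valuation is the method of Dobzinski \cite{Dob} and of Dughmi and Vondr\'ak \cite{DV} for auctions. Hidden random partitions appear in \cite{MSV}, which also shows that $1-\frac1e$ is the best ratio for submodular welfare with polynomially many value queries.

\section{Model}

There is a set $\M$ of $m$ goods and there are $n\le m$ agents. Both are fixed, and we omit them from the notation. A \emph{valuation} is a monotone function $v:2^{\M}\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$. We write $v(e)$ for $v(\{e\})$. We use the following classes, each contained in the next.

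\begin{itemize}
\item \emph{Additive:} $v(S)=\sum_{e\in S}v(e)$.
\item \emph{Coverage:} each item covers a subset of a universe of non-negatively weighted elements, and $v(S)$ is the total weight covered by $S$.
\item \emph{Submodular:} $v(S\cup\{e\})-v(S)$ is non-increasing in $S$.
\item \emph{XOS:} $v$ is a maximum of additive valuations.
\item \emph{Subadditive:} $v(S\cup T)\le v(S)+v(T)$.
\end{itemize}

A \emph{value query} returns $v(S)$ for a given $S$. A \emph{demand query} specifies prices $p_e\ge0$ and returns a bundle that maximizes the \emph{profit} $v(S)-\sum_{e\in S}p_e$, with ties broken by a fixed rule. The maximin share $\MMS(v)$ is the maximum of $\min_jv(B_j)$ over partitions $(B_1,\dots,B_n)$ of $\M$.

\begin{definition}[\cite{BF}]
A \emph{share} for a class of valuations assigns a number $s(v)\le v(\M)$ to each $v$ in the class. A bundle $S$ is \emph{acceptable} for $v$ if $v(S)\ge s(v)$. The \emph{guarantee} $\hat s(v)$ is the least value of an acceptable bundle. The share is
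\begin{itemize}
\item \emph{feasible} if for all $v_1,\dots,v_n$ in the class, some allocation gives every agent an acceptable bundle;
\item \emph{self maximizing} if for all $v,v'$ in the class, some bundle $S$ that is acceptable for $v'$ has $v(S)\le\hat s(v)$;
\item \emph{$\rho$-dominating} if $s(v)\ge\rho\cdot\MMS(v)$ for all $v$ in the class.
\end{itemize}
\end{definition}

Unlike \cite{BF}, we do not build name independence into the definition, and we mention it whenever it is needed. By \cite[Section 5.2]{BF}, being $\rho$-dominating is equivalent to being at least $\rho$ times every feasible share. A feasible share satisfies $s(v)\le\MMS(v)$, as all agents may have valuation $v$.

A \emph{randomized share} is a distribution over shares. Tests are deterministic, but may depend on the outcome of the public coins. The distribution in Theorem~\ref{thm:interval} is invariant under renaming of items. Theorem~\ref{thm:xos} does not assume such invariance.

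\section{No Good Name-Independent Share for Coverage and Beyond}\label{sec:names}

In this section we prove Theorem~\ref{thm:names}. We build a valuation for which exponentially many bundles are tied at the guarantee. A test inspects few of them. The others can be made unacceptable without the test noticing, which yields a contract that contains only a few of the tied bundles. After renaming, an agent who slightly prefers those few bundles gains by asking for this contract.

\subsection{A Flexible Coverage Valuation}

Let $w$ be the additive valuation with $r$ \emph{regular} items of weight $2$, one item of weight $3$, and $n-2$ \emph{heavy} items of weight $2r+3$. We call $w(S)$ the weight of $S$.

Every integer between $2$ and $2r+1$ is the weight of some bundle without heavy items. In every partition into $n$ bundles, at least two bundles have no heavy item, and their total weight is at most $2r+3$. Hence $\MMS(w)=r+1$.

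Put $\beta=\frac1{4m}$ and $v(S)=1-\beta^{w(S)}$. The valuation $v$ ranks bundles exactly as $w$ does. The next lemma, proved in Appendix~\ref{app:coverage}, says that bundles of one weight can be moved independently of each other, even as far down as the previous weight.

\begin{lemma}\label{lem:coverage}
Let $\ell\ge2$. For each bundle of weight $\ell$, either keep its value $1-\beta^\ell$, or \emph{lower} it to $1-\beta^{\ell-1}$, or \emph{raise} it to $1-\beta^\ell/2$. Keep all other values of $v$. The resulting function is a coverage valuation.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:names}}

\thmNames*

\begin{proof}
Let $\ell$ be the least weight of a bundle that is acceptable for $v$. Feasibility gives $\ell\le\MMS(w)=r+1$. If an agent with valuation $v$ reports $w$, then every acceptable bundle has weight at least $s(w)\ge2k+3$. Self maximization therefore gives $\ell\ge2k+3$.

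If $\ell$ is even, the bundles of weight $\ell$ are the sets of $t=\ell/2$ regular items. If $\ell$ is odd, they consist of the item of weight $3$ and $t=(\ell-3)/2$ regular items. In both cases $k\le t\le(r+1)/2$. So there are $\binom rt\ge\binom rk$ such bundles, and the permutations of the regular items act transitively on them.

Suppose that some test makes at most $q$ queries, where $(2q+1)^2<\binom rk$. Fix a bundle $S_0$ of weight $\ell$ and a bundle $S_1$ of weight $\ell-1$. Run the test on $v$ for both bundles. It accepts $S_0$ and rejects $S_1$. Let $Q$ consist of $S_0$ and of all bundles of weight $\ell$ that were queried in these two runs, so that $|Q|\le2q+1$. For a uniformly random permutation $\pi$ of the regular items,
$$\E\,|\pi(Q)\cap Q|=|Q|^2\Big/\binom rt<1.$$
Fix $\pi$ with $\pi(Q)\cap Q=\emptyset$. We now use Lemma~\ref{lem:coverage} twice.

\emph{The report.} Obtain $v^-$ from $v$ by lowering every bundle of weight $\ell$ that is not in $Q$. The test receives the same answers as before, so it still rejects $S_1$. Hence $s(v^-)>1-\beta^{\ell-1}$, and every bundle that is acceptable for $v^-$ is in $Q$ or has weight above $\ell$. Let $v'(S)=v^-(\pi^{-1}(S))$. Name independence gives $s(v')=s(v^-)$. As $\pi$ preserves weights, every bundle that is acceptable for $v'$ is in $\pi(Q)$ or has weight above $\ell$.

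\emph{The true valuation.} Obtain $v^+$ from $v$ by raising every bundle in $\pi(Q)$. None of these bundles was queried, and none of them is $S_0$. So the test still accepts $S_0$, and $\hat s(v^+)\le1-\beta^\ell$.

Every bundle that is acceptable for $v'$ has $v^+$-value strictly above $1-\beta^\ell$. This contradicts self maximization.
\end{proof}

\begin{remark}
Private coins in the test do not help, in contrast to public coins in the share. The test was only run on valuations of the form in Lemma~\ref{lem:coverage}. Encode such a valuation by two bits per bundle of weight $\ell$, mapping the fourth pattern to ``keep''. The acceptability of $S_0$, or of $S_1$, is then a total Boolean function. For such functions, deterministic query complexity is at most cubic in bounded-error randomized query complexity \cite{Nisan}. So randomized tests need $\binom rk^{\Omega(1)}$ queries as well.
\end{remark}

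\section{Results for Submodular Valuations}\label{sec:interval}

In this section we define the interval share and prove Theorem~\ref{thm:interval}. Part 1 is proved in Section~\ref{sec:props}, and parts 2--4 in Section~\ref{sec:dom}.

\subsection{The Interval Share}

A first attempt is to shuffle the items once, and let the agent cut the resulting line into $n$ intervals. This fails because of large items.

\begin{example}
Let $v$ be additive, with $n-1$ items of value $1$ and very many tiny items of total value $1$. The MMS is $1$. One of the $n$ intervals must lie in a gap between large items, and in a random order the best gap is typically worth only $O(\frac{\log n}{n})$.
\end{example}

We therefore let the agent take single items out of the line. We also use many orders, so that one unlucky shuffle does no harm.

Fix a list $\Sigma=(\sigma_1,\dots,\sigma_K)$ of orders of $\M$. For $L\subseteq\M$, an \emph{interval} of $\M\setminus L$ in $\sigma$ is a nonempty set of items that are consecutive in $\sigma$ after $L$ is deleted. Let $\W_\tau(v)=\{S:v(S)\ge\tau\}$.

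\begin{definition}
Let $\W$ be a family of bundles. Let $L$ be a set of at most $n$ items with $\{e\}\in\W$ for all $e\in L$, and put $k=n-|L|$. An order is \emph{short} if in this order $\M\setminus L$ does not contain $k$ disjoint intervals that belong to $\W$. The set $L$ is a \emph{certificate} for $\W$ if $k=0$, or if fewer than $K/k$ of the orders in $\Sigma$ are short. The family $\W$ is \emph{sufficient} if it has a certificate. The \emph{interval share} is
$$s_\Sigma(v)=\max\{\tau:\W_\tau(v)\text{ is sufficient}\}.$$
\end{definition}

The family $\W_0(v)$ is sufficient because $m\ge n$, and the empty family is not. So the maximum exists and is the value of some bundle. It is also clear that a family containing a sufficient family is sufficient. The following lemma shows that one never has to search for a certificate.

\begin{lemma}\label{lem:cert}
Let $\W$ be sufficient, and let $L(\W)=\{e:\{e\}\in\W\}$. Then either $|L(\W)|\ge n$, or $L(\W)$ is a certificate.
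\end{lemma}

\begin{proof}
Let $L$ be a certificate with $k=n-|L|\ge1$, and let $e\in L(\W)\setminus L$. It suffices to show that $L\cup\{e\}$ is a certificate. This is trivial if $k=1$, so let $k\ge2$. Of $k$ disjoint intervals, at most one contains $e$, and the others remain intervals when $e$ is deleted. Thus no new order becomes short, and the number of short orders stays below $K/k<K/(k-1)$.
\end{proof}

\subsection{Incentives, Feasibility and Computation}\label{sec:props}

Throughout this subsection, $\Sigma$ is arbitrary and valuations are only assumed to be monotone.

\begin{proposition}
The interval share is self maximizing.
\end{proposition}

\begin{proof}
Let $\W'$ be the family of bundles that are acceptable for the report $v'$, and let $g=\min_{S\in\W'}v(S)$. The family $\W'$ is sufficient and is contained in $\W_g(v)$. Hence $g\le s_\Sigma(v)\le\hat s_\Sigma(v)$.
\end{proof}

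\begin{proposition}\label{prop:feasible}
The interval share is feasible.
\end{proposition}

\begin{proof}
Let $\W_i$ be the family of acceptable bundles of agent $i$, and let $L_i=L(\W_i)$. As long as some unserved agent $i$ has an unallocated item in $L_i$, serve her with that one item. When this stops, let $Z$ be the set of allocated items, and let $n'=n-|Z|$ be the number of unserved agents. We may assume that $n'\ge1$.

Consider an unserved agent $i$. We have $L_i\subseteq Z$, and so $k_i=n-|L_i|\ge n'$. By Lemma~\ref{lem:cert}, $L_i$ is a certificate. Thus fewer than $K/k_i\le K/n'$ orders are short for her. As there are $n'$ unserved agents, some order $\sigma$ is short for none of them.

In $\sigma$, agent $i$ has $k_i$ disjoint acceptable intervals of $\M\setminus L_i$. At most $|Z\setminus L_i|=k_i-n'$ of them meet $Z$. So she has $n'$ disjoint acceptable intervals of $\M\setminus Z$.

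Now move a knife along $\M\setminus Z$ in the order $\sigma$. Give the shortest prefix that is acceptable to some unserved agent to such an agent, and repeat. By monotonicity, this prefix ends no later than the first remaining interval of any unserved agent. So in each step every other agent loses at most one interval, and all $n'$ agents are served. Leftover items are assigned arbitrarily.
\end{proof}

\begin{proposition}
The interval share and an acceptable allocation can be computed with value queries in time polynomial in $m$ and $K$.
\end{proposition}

\begin{proof}
Given $\tau$, Lemma~\ref{lem:cert} tells us which set $L$ to check. In each order, repeatedly cutting off the shortest prefix of value at least $\tau$ gives the maximum number of disjoint intervals in $\W_\tau(v)$. So we can decide whether $\W_\tau(v)$ is sufficient.

Sort the items by value, and let $\tau=s_\Sigma(v)$. By Lemma~\ref{lem:cert}, the $j$ best items form a certificate for $\W_\tau(v)$, for some $j\le n$. The least valuable single item or interval used by this certificate has value exactly $\tau$, since otherwise a larger threshold would give a sufficient family. There are $O(nKm^2)$ bundles that can play this role, and we try the values of all of them. Once the shares are known, the proof of Proposition~\ref{prop:feasible} is a polynomial-time algorithm.
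\end{proof}

\subsection{Comparison with the MMS}\label{sec:dom}

We start from a standard observation. Fix $\tau>0$ and let $L=L(\W_\tau(v))$. If $|L|\ge n$ then $s_\Sigma(v)\ge\tau$. Otherwise, put $k=n-|L|\ge1$. Then
\begin{equation}\label{eq:rest}
\begin{gathered}
\text{every item of $\M\setminus L$ has value below $\tau$, and}\\
\text{$\M\setminus L$ contains $k$ disjoint bundles of value at least $\MMS(v)$,}
\end{gathered}
\end{equation}
because $L$ meets at most $|L|$ bundles of an MMS partition. We may assume throughout that $\MMS(v)>0$.

\begin{proof}[Proof of Theorem~\ref{thm:interval}, part 2]
Let $\tau=\MMS(v)/(2n-1)$ and assume that $|L|<n$. By \eqref{eq:rest}, $v(\M\setminus L)\ge(2n-1)\tau$. In any order, repeatedly cut off the shortest prefix of $\M\setminus L$ of value at least $\tau$, and suppose that this gives $c$ intervals. By subadditivity each has value below $2\tau$, and the remainder has value below $\tau$. Thus $v(\M\setminus L)<(2c+1)\tau$, which gives $c\ge n\ge k$. So no order is short.
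\end{proof}

This argument also isolates the cost of self maximization in Theorem~\ref{thm:names}.

\begin{corollary}\label{cor:transform}
For subadditive valuations there is a name-independent, feasible and polynomial-time computable share $s^0$ that is $\frac1{2n-1}$-dominating. For fixed $n\ge2$, every name-independent, feasible and self-maximizing share that dominates $s^0$ requires $2^{\Omega(m)}$ value queries.
\end{corollary}

\begin{proof}
Let $s^0(v)$ be the largest $\tau$ such that either at least $n$ items have value at least $\tau$, or the set of items of value below $\tau$ has value at least $(2n-1)\tau$. It is name independent, and is found by sorting the items and querying the suffixes. The preceding proof shows that $\MMS(v)/(2n-1)\le s^0(v)\le s_\Sigma(v)$, so $s^0$ is feasible. Now apply Theorem~\ref{thm:names}.
\end{proof}

In particular, the transformation of \cite[Theorem 2]{BF} from feasible shares to self-maximizing ones cannot be made efficient for subadditive valuations.

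For submodular valuations we use two probabilistic tools. The first is a tail bound, proved in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
Let $v$ be a submodular valuation on a ground set that contains $k$ disjoint bundles of value at least $1$, and in which every item has value at most $\delta$. Let $R$ contain each item independently with probability $p$. For $0<\tau<1$ put $a=\ln\frac1{1-\tau}$ and $d=\frac{\delta}{1-\tau}$. Then for every $c>0$,
$$\Pr[v(R)<\tau]\le\exp\Big(\frac{ca-kp(1-e^{-c})}{d}\Big).$$
\end{lemma}

The second is negative association for balls and bins \cite{DR}. If items are placed independently into bins, and $f_j$ is a non-negative non-increasing function of the set of items in bin $j$, then
\begin{equation}\label{eq:na}
\E\prod_jf_j\le\prod_j\E f_j.
\end{equation}

To use these tools, we generate a uniformly random order by giving the items independent uniform positions in $[0,1]$. Cut $[0,1]$ into $N$ equal \emph{slots}. Each slot contains each item of $\M\setminus L$ independently with probability $1/N$, and the contents of the nonempty slots are disjoint intervals. Call a slot \emph{poor} if its items from $\M\setminus L$ form a bundle of value below $\tau$. If the order is short, then at least $N-k+1$ slots are poor.

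\begin{proof}[Proof of Theorem~\ref{thm:interval}, part 3]
Scale $v$ so that $\MMS(v)=1$. Let $\tau=\frac18$ and assume that $|L|<n$. Note that $L$ does not depend on the orders. Use $N=2k$ slots.

By \eqref{eq:rest}, Lemma~\ref{lem:tail} applies to $\M\setminus L$ with $\delta=\frac18$ and $p=\frac1{2k}$. Here $d=\frac17$, $a\le d$ and $kp/d=3.5$. Taking $c=\ln3.5$, a slot is poor with probability at most $3.5e^{-2.5}<0.29$.

Let $X$ be the number of poor slots. By Markov's inequality and \eqref{eq:na},
$$\Pr[X\ge k+1]\le\frac{\E[2.5^X]}{2.5^{k+1}}\le\frac{(1+1.5\cdot0.29)^{2k}}{2.5^{k+1}}\le0.4\cdot0.824^k\le\frac{0.8}k.$$
The last step uses $k\cdot0.824^k\le1/(e\ln(1/0.824))<2$.

Hence each of the $K$ independent orders is short with probability at most $0.8/k$. By the Chernoff bound, the probability that at least $K/k$ of them are short is at most
$$\exp\Big(-\frac13\cdot\frac1{16}\cdot\frac{0.8K}k\Big)=e^{-K/(60k)}\le e^{-K/(60n)}.$$
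Outside this event, $L$ is a certificate for $\W_{1/8}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}, part 4]
Again let $\MMS(v)=1$. Let $\tau=1-\frac1e-\epsilon$, which we may assume to be positive. Then $a=\ln\frac1{1-\tau}<1$. Depending only on $\epsilon$, fix $\gamma\in(0,1)$ with $(1+\gamma)a<1$, and then $c>0$ with $ca<\frac{1-e^{-c}}{1+\gamma}$.

Take $L=\emptyset$ and $k=n$, and use $N=\lfloor(1+\gamma)n\rfloor$ slots. Since $n/N\ge\frac1{1+\gamma}$, Lemma~\ref{lem:tail} shows that a slot is poor with probability at most $\eta=e^{-c'/\delta}$, where $c'>0$ depends only on $\epsilon$. Choose $\delta$ so small that $2e\eta/\gamma\le2^{-1/\gamma}$.

A short order has at least $j=N-n+1>\gamma n$ poor slots. By \eqref{eq:na} and a union bound, this has probability at most
$$\binom Nj\eta^j\le\Big(\frac{2e\eta}\gamma\Big)^j\le2^{-n}\le\frac{0.8}n.$$
The proof ends with the same Chernoff bound as in part 3.
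\end{proof}

A union bound over valuations shows that the share remains large even if the valuation is chosen after the orders, provided that it has a short description.

\begin{corollary}\label{cor:fixed}
Let $\mathcal{C}$ be a class of at most $2^h$ submodular valuations, such as the coverage valuations with an $h$-bit description. Let $K=60n(h+m)$. With probability at least $1-e^{-m}$ over $\Sigma$, the share $s_\Sigma$ is $\frac18$-dominating for the whole class $\mathcal{C}$.
\end{corollary}

\section{No Constant Fraction for XOS and Beyond}

In this section we prove Theorem~\ref{thm:xos}. A good share must offer a valuable contract to an agent who cares about a random partition of the items. We construct a second agent who cares about the same partition, but only slightly more than about single items. Queries do not reveal her partition, so when she is truthful she may be given a single item. She would rather pose as the first agent.

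Let $b=m/n$, and let $B=(B_1,\dots,B_n)$ be a uniformly random partition of $\M$ into parts of size $b$. The valuation $v_B(S)=\max_j|S\cap B_j|$ is XOS, and $\MMS(v_B)=b$.

\begin{lemma}\label{lem:hidden}
Let $s$ be a feasible and self-maximizing share for XOS valuations, not necessarily name independent, with a test that makes at most $q$ value and demand queries. For every integer $t\ge\max\{2,22b/n\}$,
$$\Pr_B[s(v_B)>t-1]\le qn2^{-t}.$$
\end{lemma}

\begin{proof}
As $s(v_B)\le b$, we may assume that $t\le b$. Put $\alpha=(t-1)/b<1$. For nonempty $S$ define
$$u(S)=\max\Big\{t-\frac\alpha2,\ \alpha|S|\Big\},\qquad z_B(S)=\max\big\{u(S),\ \min\{t,v_B(S)\}\big\},$$
and let both functions vanish on $\emptyset$. Both are XOS. Indeed, $\min\{t,v_B(S)\}$ is the maximum of $|S\cap T|$ over all sets $T$ of $t$ items that lie in one part.

Every allocation gives some agent at most $b$ items, so $\MMS(u)\le t-\frac\alpha2$. Hence any single item $e_0$ is acceptable for $u$. Fix the run of the test on $u$ and $\{e_0\}$. This run does not depend on $B$.

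Call a set \emph{exposed} if it has at least $t$ items in one part of $B$. A fixed set of at most $4b$ items is exposed with probability at most
\begin{equation}\label{eq:exposed}
n\binom{4b}tn^{-t}\le n\Big(\frac{4eb}{tn}\Big)^t\le n2^{-t}.
\end{equation}
Call a bundle $H$ \emph{special} if $z_B(H)\ne u(H)$. Since $v_B$ is integral and $t-\frac\alpha2>t-1$, a special bundle is exposed and has $z_B(H)=t$. It also has $\alpha|H|<t$, and so $|H|<2b$.

We claim that each query of the run has the same answer for $z_B$ as for $u$, except with probability $n2^{-t}$. For a value query this follows from \eqref{eq:exposed}. For a demand query with prices $p$, let $X=\{e:p_e\le\alpha/2\}$. There are two cases.

\begin{itemize}
\item Suppose that $|X|>4b$. The profit of $X$ under $u$ is at least $|X|\alpha/2>2(t-1)\ge t$. Every special bundle has profit at most $t$ under $z_B$.
\item Suppose that $|X|\le4b$. Except with probability $n2^{-t}$, the set $X$ is not exposed. Then every special bundle $H$ contains an item outside $X$. As $t\ge2$, it also contains another item $e$. The profit of $H$ under $z_B$ is less than $t-\frac\alpha2-p_e$, which is the profit of $\{e\}$ under $u$.
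\end{itemize}

In both cases no special bundle is demanded under $z_B$. As $u\le z_B$, with equality on all other bundles, the two valuations have the same demanded bundles. This proves the claim.

Thus, except with probability $qn2^{-t}$, the test accepts $\{e_0\}$ for $z_B$ as well. In that case $\hat s(z_B)\le z_B(e_0)=t-\frac\alpha2$. If also $s(v_B)>t-1$, then every bundle that is acceptable for $v_B$ is exposed, and so has $z_B$-value at least $t$. An agent with valuation $z_B$ would gain by reporting $v_B$, contradicting self maximization.
\end{proof}

\thmXOS*

\begin{proof}
Let $t=\lceil\max\{22b/n,\ \log_2(4qm)\}\rceil$. For every outcome of the coins, Lemma~\ref{lem:hidden} and $s(v_B)\le b$ give
$$\E_B[s(v_B)]\le t-1+bqn2^{-t}\le t.$$
Averaging over the coins, some fixed partition $B$ has $\E[s(v_B)]\le t$. Finally, $t/b\le\frac{22}n+\frac nm\log_2(8qm)$.
\end{proof}

\section{Discussion}

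For additive valuations, a self-maximizing share can be a constant fraction of the MMS and still be easy to compute. For submodular valuations this remains true if the contract may refer to public random orders of the items, and is false for name-independent shares with value queries. For XOS valuations it is false even with coins and demand queries.

Our bounds are tight only up to constant factors. We do not know the best constant for randomized shares with submodular valuations. Our $\frac18$ is below the $\frac{10}{27}$ that is known without incentives. The best constant for additive valuations, also asked for in \cite{BF}, is not addressed here.

Several variants remain open. Theorem~\ref{thm:names} concerns value queries, and we do not know whether it extends to demand queries, to explicitly described valuations, or to gross substitutes. Corollary~\ref{cor:fixed} removes the coins for every class with short descriptions. We do not know whether one deterministic share that depends on item names can serve all submodular valuations at once. Finally, it would be interesting to extend the interval share to agents with unequal entitlements.

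\appendix

\section{Missing Proof from Section~\ref{sec:names}}\label{app:coverage}

\begin{proof}[Proof of Lemma~\ref{lem:coverage}]
Write the modified function as $1-f$, where $f(S)=\beta^{w(S)}+\delta_S$. Here $\delta_S=0$ unless $w(S)=\ell$, and always $-\beta^\ell/2\le\delta_S\le\beta^{\ell-1}$. For $U\subseteq\M$ define
$$y(U)=\sum_{S\supseteq U}(-1)^{|S\setminus U|}f(S).$$
M\"obius inversion gives $f(S)=\sum_{U\supseteq S}y(U)$. Since $f(\emptyset)=1$, we get $1-f(S)=\sum_{U\not\supseteq S}y(U)$. This is the coverage function in which there is an element of weight $y(U)$ for each $U$, covered by the items outside $U$. It remains to check that $y(U)\ge0$. We have
$$y(U)=\beta^{w(U)}\prod_{e\notin U}\big(1-\beta^{w(e)}\big)+\delta_U+\sum_{S\supsetneq U}(-1)^{|S\setminus U|}\delta_S.$$

Every item has weight at least $2$, so the first term is at least $(1-m\beta^2)\beta^{w(U)}\ge\frac{15}{16}\beta^{w(U)}$. The second term is at least $-\frac12\beta^{w(U)}$.

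For the third term, let $S\supsetneq U$ have weight $\ell$. Then $\ell-1\ge w(U)+2|S\setminus U|-1\ge w(U)+|S\setminus U|$, and so $|\delta_S|\le\beta^{w(U)}\beta^{|S\setminus U|}$. The third term therefore has absolute value at most
$$\big((1+\beta)^m-1\big)\beta^{w(U)}\le(e^{1/4}-1)\beta^{w(U)}<0.29\,\beta^{w(U)}.$$
As $\frac{15}{16}-\frac12-0.29>0$, the lemma follows.
\end{proof}

\section{Missing Proof from Section~\ref{sec:interval}}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We track a potential along a continuous-time sampling process. Let the items arrive at independent exponential times of rate $1$, and let $S_t$ be the set that has arrived by time $t$. An item belongs to $S_p$ with probability $1-e^{-p}\le p$. By monotonicity it suffices to bound $\Pr[v(S_p)<\tau]$.

Put $\theta=c/d$. Let $\Phi(S)=(1-v(S))^\theta$ if $v(S)<\tau$, and $\Phi(S)=0$ otherwise. Fix $S$ with $v(S)<\tau$, and for $e\notin S$ let
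$$x_e=\frac{v(S\cup\{e\})-v(S)}{1-v(S)}.$$
By submodularity, $0\le x_e\le d$. Also by submodularity, the marginal values of the items in each of the $k$ disjoint bundles sum to at least $1-v(S)$. Hence $\sum_{e\notin S}x_e\ge k$.

Whether or not $v(S\cup\{e\})$ reaches $\tau$, we have
$$\Phi(S\cup\{e\})\le e^{-\theta x_e}\,\Phi(S)\le\Big(1-\frac{1-e^{-c}}d\,x_e\Big)\Phi(S),$$
where the second inequality is convexity of $e^{-\theta x}$ on $[0,d]$. With $\kappa=k(1-e^{-c})/d$, summing over $e$ gives
$$\sum_{e\notin S}\big(\Phi(S\cup\{e\})-\Phi(S)\big)\le-\kappa\,\Phi(S).$$
This also holds when $v(S)\ge\tau$, as both sides then vanish.

It follows that $\frac{\mathrm{d}}{\mathrm{d}t}\E\Phi(S_t)\le-\kappa\,\E\Phi(S_t)$. Since $\Phi(\emptyset)=1$, we get $\E\Phi(S_p)\le e^{-\kappa p}$. On the event $v(S_p)<\tau$ we have $\Phi(S_p)>(1-\tau)^\theta=e^{-ca/d}$. Markov's inequality gives $\Pr[v(S_p)<\tau]\le e^{ca/d-\kappa p}$, as claimed.
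\end{proof}

\end{document}
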